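\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=10mm}
\newcommand{\Z}{\mathbb Z}
\title{Constant connectivity and a long path force all even cycle residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum degree or connectivity that forces a cycle of length divisible by $k$ grows linearly with $k$. We show that this growth is caused only by graphs without long paths. There is an absolute constant $c$ such that, for every $k$, every $c$-connected graph with a sufficiently long path has cycles of all even lengths modulo $k$. The long path cannot be replaced by large order, and connectivity cannot be replaced by minimum degree. The proof combines a structural argument at geometrically decreasing scales with an entropy inequality.
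\end{abstract}

\section{Introduction}

Graphs are finite and simple. A cycle is an \emph{$(r\bmod k)$-cycle} if its length lies in the residue class of $r$ modulo $k$.

The degree conditions that force such cycles are by now well understood. Gao, Huo, Liu, and Ma~\cite{GHLM} confirmed Thomassen's conjecture that minimum degree $k+1$ gives an $(r\bmod k)$-cycle for all even $r$. Dean conjectured that minimum degree $k$ gives a $(0\bmod k)$-cycle, and Luo, Ma, and Zhao~\cite{LMZ} established this for $k\ge6$. For even $k\ge4$, Chu, Kashima, Maezawa, and Park~\cite{CKMP} showed that the exact threshold is $k-1$, and that this degree gives every even residue except possibly $2$.

A linear dependence on $k$ remains necessary for large, highly connected graphs, since $K_{d,n}$ has no $(0\bmod k)$-cycle when $2d<k$. But this graph avoids the residue only because all its cycles are short. It is natural to ask whether the dependence on $k$ survives once this obstruction is excluded. Two earlier results suggest that it does not. Thomassen~\cite{T83} obtained all even residues in graphs of minimum degree three and large girth. Lyngsie and Merker~\cite{LyM} obtained all residues modulo an odd $k$ in large $3$-connected cubic graphs. Our main result needs no assumption on the girth or the maximum degree.

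\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. For every integer $k\ge1$ there is an integer $N$ such that every $c$-connected graph containing a path of length $N$ has an $(r\bmod k)$-cycle for every even integer $r$.
\end{theorem}

For odd $k$ this gives every residue, while for even $k$ bipartite graphs rule out the odd ones. The graph $K_{c,n}$ shows that large order cannot replace the long path. Minimum degree cannot replace connectivity: for $k>c+1$, attach a copy of $K_{c+1}$ at each vertex of a long $(1\bmod k)$-cycle. We do not determine the least possible $c$, and the value given by our proof is very large.

Lyngsie and Merker suggested that their theorem might extend to regular graphs. We obtain this for $c$-connected graphs, uniformly in the degree.

\begin{corollary}\label{cor:regular}
For every $k$, all but finitely many $c$-connected regular graphs have an $(r\bmod k)$-cycle for every even integer $r$.
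\end{corollary}

\begin{table}[htbp]
\centering\small
\begin{tabular}{llll}
\toprule
Degree or connectivity & Further assumption & Residues modulo $k$ & Reference\\
\midrule
$\delta\ge k+1$ & none & all even & \cite{GHLM}\\
$\delta\ge k-1$ & $k\ge4$ even & all even except $2$ & \cite{CKMP}\\
$\delta\ge3$ & large girth & all even & \cite{T83}\\
$3$-connected & cubic, large order, $k$ odd & all & \cite{LyM}\\
$c$-connected & a long path & all even & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Conditions forcing cycles in prescribed residue classes.}
\end{table}

The hard case of Theorem~\ref{thm:main} is a long path whose vertices lie within some distance $a$ of a few vertices of high degree. Leaving the path at different places gives lengths with gaps $O(a)$. We must fill these gaps while visiting the high-degree vertices only $O(1)$ times. Constructions of Narins, Pokrovskiy, and Szab\'o~\cite{NPS} and of Di Braccio et al.~\cite{DKMMZ} show that such configurations can miss lengths for additive reasons. We find either a deep binary tree, whose leaf-to-leaf paths have many lengths as in~\cite{NPS}, or a subgraph whose path lengths have many \emph{differences}. In the second case we repeat the argument at a smaller scale. Each such subgraph halves an entropy deficit, which pays for the loss in scale.

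Section~\ref{sec:prelim} contains notation and known tools. Section~\ref{sec:adjusters} gives the structural argument and Section~\ref{sec:legs} the additive one. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:regular} in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. Unless another dependence is stated, \emph{large} means at least a suitable absolute constant. We omit rounding, and $q$ denotes a positive even integer.

A path \emph{through} $Y$ has all its internal vertices in $Y$. An \emph{$X$-path} joins two vertices of $X$ and has no other vertex in $X$. An \emph{$s$-fan} from $v$ to $X$ consists of $s$ paths from $v$ to $X$ that share only $v$ and meet $X$ only in their ends. We use Menger's theorem freely, together with the following \emph{exchange}. Suppose we have disjoint $(A,B)$-paths and a further $(A,B)$-path $Q$ ending at $b\in B$. Following $Q$ from $b$ until it meets $A$ or one of the given paths, we can reroute one path to end at $b$.

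A \emph{link} from $x$ to $y$ is a graph $H$ such that $H+xy$ is $2$-connected. Any two of its vertices have disjoint paths to $\{x,y\}$ in $H$. For a graph $K$ with two terminals, let $L(K)$ be the set of lengths of the paths between them, and put $\Delta(K)=L(K)-L(K)$.

\begin{definition}
A two-terminal graph $K$ is an \emph{$s$-adjuster} if, for some $\delta$ with $1\le\delta=O(s)$, the set $\Delta(K)$ contains both
\begin{enumerate}
\item $\Omega(\delta)$ numbers in an interval of length $O(\delta)$, and
\item $\Omega(s/\delta)$ numbers, pairwise at least $\delta$ apart, in an interval of length $O(s)$.
\end{enumerate}
\end{definition}

The implicit constants are those supplied by Section~\ref{sec:adjusters}; each adjuster there is produced by a bounded number of applications of our lemmas. A system of paths \emph{carries} some adjusters if they replace disjoint subpaths and are otherwise disjoint from the paths and from each other.

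\begin{lemma}\label{lem:two}
If $K$ and $K'$ are $s$-adjusters, then $\Delta(K)+\Delta(K')$ contains $\Omega(s)$ numbers in an interval of length $O(s)$.
\end{lemma}

\begin{proof}
Let their parameters be $\delta\ge\delta'$. Take $\Omega(\delta)$ numbers of $\Delta(K)$ in an interval shorter than $\delta$. Thin the set (ii) of $K'$ to $\Omega(s/\delta)$ numbers at least $\delta$ apart. All the sums are distinct.
\end{proof}

A \emph{switch} with terminals $x,y$ consists of an edge $pp'$ and four internally disjoint paths joining each of $x,y$ to each of $p,p'$; compare the $\theta$-necklaces of~\cite{LyM}. The two $(x,y)$-paths that use $pp'$ are together longer by $2$ than the other two. A two-terminal graph is \emph{flexible} if its set of lengths in $\Z_q$ is invariant under adding $2$.

\begin{lemma}\label{lem:switch}
\begin{enumerate}
\item If $L(K)$ modulo $q$ is a union of cosets of a subgroup of index at most $n$, then $K$ in series with $n$ switches is flexible.
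\item If three internally disjoint connected graphs have the same terminals and two are flexible, then their union has cycles of all even lengths modulo $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), some switch fails to enlarge the set of residues. That set is then invariant under all differences of the switch, hence under $2$. In (ii), choose a path in each graph. Two of them form an even cycle, and one of these two lies in a flexible graph.
\end{proof}

The next lemma is a form of Tutte's lemma on stable bridges.

\begin{lemma}\label{lem:stable}
In a $3$-connected graph, let $\Phi$ be a theta graph or a subdivision of $K_4$. Divide it into paths at its vertices of degree three and, in the second case, possibly at further vertices. The paths of length at least two can be rerouted, keeping their ends, so that every internal vertex of each path $Q$ has a \emph{rung}: a path to $\Phi-V(Q)$ with no internal vertex in $\Phi$.
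\end{lemma}

\begin{proof}
Call a bridge of $\Phi$ stable if its attachments do not lie in one of the paths. Maximize the number of vertices outside $\Phi$ in stable bridges. Suppose an internal vertex $p$ of $Q$ is attached to no stable bridge. Let $aQb$ be maximal such that $p$ is internal to it and none of its internal vertices is so attached. Since $\{a,b\}$ is not a cut, an unstable bridge joins an internal vertex of $aQb$ to $Q-V(aQb)$. Rerouting $Q$ through it moves $a$ or $b$ into a stable bridge, contradicting maximality.
\end{proof}

We use Mader's theorem that average degree $4s$ forces an $s$-connected subgraph (see~\cite{Diestel}), and the theorem of Thomas and Wollan~\cite{TW} that $10s$-connected graphs are $s$-linked. We also use Kneser's theorem~\cite{Kneser}: if $\Gamma$ is the stabilizer of a sum $S_1+\dots+S_m$ of nonempty subsets of $\Z_q$, then the sum has at least $\sum|S_i|-(m-1)|\Gamma|$ elements.

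A \emph{wall} is a subdivision of a hexagonal grid. The vertices of the grid are its \emph{nails}, and its \emph{order} is the smaller of its numbers of rows and columns. It is a \emph{zero wall} if every path in it between nails has length divisible by $q$. A \emph{handle} is a path that joins two nails of degree two in the first or last column and is otherwise disjoint from the wall. In the last two statements below, $\Gamma$ is a subgroup of $\Z_q$.

\begin{theorem}[Thomassen~\cite{T88}]\label{thm:zero}
For all $q$ and $n$, every graph of sufficiently large treewidth contains a zero wall of order $n$.
\end{theorem}

\begin{theorem}[Wollan~\cite{Wollan}]\label{thm:wollan}
For every $U\subseteq V(G)$, either $G$ has $h$ disjoint $U$-paths with lengths outside $\Gamma$, or at most $50h^4$ vertices meet all such paths.
\end{theorem}

\begin{lemma}[Gollin--Hendrey--Kawarabayashi--Kwon--Oum~{\cite[Lemma~6.1]{GHKKO}}]\label{lem:handles}
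There are functions $f$ and $g$ with the following property. Let $n\ge3$, and let $M$ be a zero wall in $G$ of order at least $g(h,n)$, with set $U$ of vertices of degree three. Let $\mathcal P_1,\dots,\mathcal P_t$, where $t\ge0$, be sets of $4h$ handles each, all disjoint. Suppose $G$ has $f(h)$ disjoint $U$-paths with lengths outside $\Gamma$. Then a subwall formed by $n$ consecutive columns has sets $\mathcal Q_1,\dots,\mathcal Q_{t+1}$ of $h$ handles each, all disjoint, such that the paths of $\mathcal Q_i$ extend paths of $\mathcal P_i$ along rows for $i\le t$, and the paths of $\mathcal Q_{t+1}$ have lengths outside $\Gamma$.
\end{lemma}

\section{Adjusters and binary trees}\label{sec:adjusters}

In this section we fix a graph $G$ and a set $X\subseteq V(G)$. A vertex outside $X$ is \emph{inner} if it has a $20$-fan to $X$. Thus a set disjoint from $X$ that contains an inner vertex has at least $20$ neighbors. Balls $B(w,r)$ are taken in $G$. A ball of inner vertices of large radius $r$ contains a geodesic of length $r$ from its center, so it contains a ball of radius $\Omega(r)$ missing any $O(1)$ given vertices.

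A path is \emph{$r$-straight at $w$} if its intersection with $B(w,r)$ is a geodesic of length $2r$ with midpoint $w$. This holds whenever the path passes through $w$, has its ends outside $B(w,r)$, and is a geodesic of an induced subgraph containing $B(w,2r)$.

Let $F$ be a connected subgraph of $G-X$. It is \emph{full} on a set of vertices if they are inner and all their edges lie in $F$. Suppose $Z\subseteq V(F)$ and each component of $F-Z$ has at most two neighbors in $F$. The \emph{torso} of $Z$ is obtained from $F[Z]$ by making the neighbors of each component adjacent. We call $Z$ a \emph{core} if its torso is $3$-connected.

A ball is \emph{solid} in $F$ if $F$ is full on it and some core contains the ball and its neighbors. No two vertices of $F$ separate two other vertices of a solid ball. A \emph{brick of radius $r$} is a subdivision in $G-X$ of a $3$-connected graph that is full on a ball of radius $r$. Realizing the edges of the torso by paths turns a solid ball into a brick.

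\subsection{Lobes and bricks}

A \emph{lobe} of $F$ is a connected set $W$ such that $|N_F(W)|\in\{1,2\}$ and $F-W$ is connected. A \emph{position} $(W,u)$ is a lobe with an \emph{entry} $u\in N_F(W)$. The other neighbor, if there is one, is the \emph{hub}. A \emph{move} to a position $(W',u')$ with $W'\subseteq W$ is a $(u,u')$-path in $(W\cup\{u\})\setminus W'$ that avoids the new hub. Successive moves form a path that avoids all the hubs involved. A \emph{fork} is a pair of moves to disjoint lobes whose union is a tree. Their last common vertex is its \emph{branch vertex}.

\begin{lemma}\label{lem:step}
Let $\ell$ be large, let $(W,u)$ be a position, and let $F$ be full on $W\cap B(u,2\ell)$. Then one of the following holds.
\begin{enumerate}
\item $W\cap B(u,2\ell)$ contains a solid ball of radius $\Omega(\ell)$. If $F$ is induced, then each of at least $16$ vertices outside $F$ is joined to $u$ by a path through $W$ that is $\Omega(\ell)$-straight at the center of this ball.
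\item There is a fork whose moves have length at most two.
\item After a move of length at most one, we reach a position, again written $(W,u)$, with a hub $v$ and a core $Z$ such that $\{u,v\}\subseteq Z\subseteq W\cup\{u,v\}$. The component $H$ of $F[(Z\setminus\{v\})\cap B(u,\ell)]$ containing $u$ is adjacent to at least two components of $W\setminus Z$. Geodesics of $H$ from $u$ to the nearest two form a fork.
\end{enumerate}
\end{lemma}

\begin{proof}
We assign a \emph{bag} $Z$ to each position, as in Tutte's decomposition into $3$-connected pieces. If there is no hub, $Z$ consists of $u$ and one neighbor in $W$. If there is a hub $v$, take $Z$ minimal such that $\{u,v\}\subsetneq Z\subseteq W\cup\{u,v\}$ and each component of $W\setminus Z$ has at most two neighbors. In its torso, $u$ and $v$ are adjacent and each has a neighbor in $W$. So the torso is a triangle if $|Z|=3$. If $|Z|\ge4$, it is $3$-connected, since otherwise the side containing $uv$ of a separation of order at most two would contradict minimality. Hence the components of $W\setminus Z$, called \emph{children}, are lobes. No child has the same neighborhood as $W$.

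Run the following procedure, stopping if we meet a bag of size at least five. Pass to a child adjacent to $u$ as long as there is one. Then $u$ has a neighbor $z\in Z\cap W$. If two children are adjacent to $z$, we have (ii). Otherwise move to the unique such child, with entry $z$; it contains at least $17$ neighbors of $z$. Keep passing to the child adjacent to $z$, which again we may assume to be unique. Eventually one of these neighbors, say $z'$, is the first to enter a bag. After one further bag, the current lobe is not adjacent to $z'$, because its neighborhood cannot be $\{z,z'\}$ twice. Since $z'$ has degree at least $20$, it is adjacent to another child of one of these two bags. This gives (ii).

So we reach $(W,u)$ with hub $v$ and $|Z|\ge5$. Define $H$ as in (iii). If (iii) fails, let $W_1$ be the only child adjacent to $H$, or the empty set if there is none. Put $T=\{u,v\}\cup N_F(W_1)$. The graph $F'=F[(W\cup\{u\})\setminus W_1]$ is connected, since the torso stays connected after deleting a vertex and an edge. As $|Z|\ge5$, some component of $F'-T$ has a vertex within distance three of $u$. This component has at least $20$ neighbors in $G$ and at most four in $F$. So it leaves $B(u,\ell)$, and if $F$ is induced it has $16$ neighbors outside $F$.

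Take a shortest path through $F'$ from $u$ to any prescribed one of these neighbors, or just out of $B(u,\ell)$ if $F$ is not induced. It stays in $H$ until it leaves $B(u,\ell)$. So it contains a vertex $w\in H\cap B(u,9\ell/10)$ at distance more than $\ell/10$ from $T$. Then $B(w,\ell/10)\subseteq H$, which gives (i). The ball may depend on the prescribed neighbor, and (i) is to be read in this way.
\end{proof}

\begin{lemma}\label{lem:brick}
Let $K$ be a brick of large radius $r$, with any two distinct vertices $x,y$ as terminals. Then $\Delta(K)$ contains $\Omega(r)$ numbers in an interval of length $O(r)$.
\end{lemma}

\begin{proof}
Let $K$ be a subdivision of the $3$-connected graph $R$. The paths of $K$ corresponding to edges of $R$, including their ends, are its \emph{segments}. We measure lengths in $K$.

Suppose first that no segment contains both $x$ and $y$. Let $u=x$ if $x\in V(R)$, and otherwise let $u$ be an end of the segment containing $x$. Choose $u'\ne u$ for $y$ in the same way. Shrinking the ball $B(w,r)$, assume that it misses $u$ and $u'$. Take three internally disjoint $(u,u')$-paths $P_1,P_2,P_3$ as in Lemma~\ref{lem:stable}. An $(x,y)$-path can start along any $P_i$ and finish along any $P_j$, and each choice changes its length by a fixed amount.

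\smallskip\noindent\textbf{Case 1.} Some $P_i$ misses $B(w,r/2)$.

Then so does an $(x,y)$-path $P$. The graph $K+xy$ is a subdivision of a $3$-connected graph, at least three of whose vertices lie on $P$. Take a $3$-fan from $w$ to vertices $z_1,z_2,z_3$, in this order on $P$. Apply Lemma~\ref{lem:stable} to the resulting subdivision of $K_4$, keeping the edge $xy$. Let $Q$ be its $(w,z_2)$-path.

For $0<j<r/2$, the $j$th vertex of $Q$ has a rung. Deleting $Q$ and $xy$ from the subdivision leaves two components, containing $x$ and $y$. By symmetry, half of the rungs end in the first. Reach the $j$th vertex from $x$ along its rung. Then continue to $y$ either along $Q$ through $z_2$, or back through $w$ and $z_3$. The two lengths differ by $2j$ plus a number independent of $j$.

\smallskip\noindent\textbf{Case 2.} Every $P_i$ meets $B(w,r/2)$.

Each $P_i$ has $r/2$ consecutive vertices in the ball, and half of their rungs end on the same other path. After relabeling, $r/4$ of these vertices on $P_1$ have rungs to $P_2$, and a rung $S$ joins some $z\in P_1$ to some $z'\in P_3$. Let $p\ne z$ be one of these vertices, at position $j$ on $P_1$.

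If the rung of $p$ meets $S$, then $p$ has a rung to $z'$. Use it to pass from $P_1$ to $P_3$, or from $P_3$ to $P_1$. Suppose now that the rung of $p$ misses $S$. If $p$ precedes $z$, reach $p$ either along $P_1$, or along $P_3$, $S$ and backwards along $P_1$; then finish along the rung and $P_2$. The case where $p$ follows $z$ is symmetric. In each of these three situations, the two lengths differ by $2j$ plus a number independent of $p$. One situation occurs $\Omega(r)$ times.

\smallskip
Finally, suppose $x$ and $y$ lie on a segment with ends $u,u'$. We may take $u,u'$ as the terminals and assume that the ball misses them. Delete the edges and interior of this segment to get a $2$-connected graph $F$. Apply Lemma~\ref{lem:step} twice, starting with entry $w$. Two forks would give three disjoint lobes, each with many vertices in the ball. One would miss $u$ and $u'$, contrary to the $3$-connectivity of $R$. So $F$ has a solid ball of radius $\Omega(r)$, in a core $Z$.

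There is no torso edge $pp'$ such that $u$ and $u'$ both lie in $\{p,p'\}$ or in components of $F-Z$ attached to it. Otherwise $R$ would have a $2$-cut or parallel edges. Since $F$ is $2$-connected, we can therefore realize the torso by a brick containing $u$ and $u'$ on no common segment. The first part applies.
\end{proof}

\subsection{An adjuster or a binary tree}

An \emph{$\ell$-tree} is grown from a position by $t=\Omega(\ell)$ rounds of forks, in which both lobes are continued and further moves are allowed between forks. It has $2^t$ \emph{leaves}, which are disjoint lobes. Along each path from the root to a leaf, we require that the $t$ branch vertices are distinct and that their distances from the root in the tree lie in three intervals of length $O(\ell)$.

\begin{lemma}\label{lem:chain}
Let $\ell$ be large, let $(W_0,u_0)$ be a position, and let $F$ be full on $W_0\cap B(u_0,10\ell)$. Using moves inside $B(u_0,8\ell)$, we can obtain one of the following:
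\begin{enumerate}
\item a position satisfying Lemma~\ref{lem:step}(i);
\item an $\ell$-tree;
\item a position $(W,u)$ and a link from $u_0$ to $u$ in $(W_0\cup N_F(W_0))\setminus W$ that contains $N_F(W)$ and is an $\ell$-adjuster.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i) never occurs. Fix absolute constants $d_0\gg C\gg1$, and apply Lemma~\ref{lem:step} repeatedly. Call a step \emph{long} if the path $Q$ to the farther lobe has length $|Q|>d_0$. In a long step we move to that lobe, and give the step \emph{weight} $d=\min\{|Q|,\ell\}$. In any other step we continue in both lobes if the branch vertex is new, and in just one otherwise. Stop a branch after $t=\ell/(4d_0)$ forks of the former kind. The steps that are not long then contribute at most $\ell$ to its length.

Call a branch \emph{complete} once it has made a first long step, then further long steps of total weight at least $\ell$, and then one more long step. If no branch becomes complete, we obtain (ii), since each branch has at most two moves longer than $\ell$ and its other moves have total length $O(\ell)$.

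Otherwise let $P$ be the path of a complete branch, ending at $(W,u)$. Its middle long steps have total weight between $\ell$ and $2\ell$. Let $K$ be the union of all $(u_0,u)$-paths in $F[(W_0\cup N_F(W_0))\setminus W]$.

The \emph{region} of a sequence of steps from a lobe $W'$ to a lobe $W''$ is $(W'\cup N_F(W'))\setminus W''$. The region of one long step is connected, since its torso stays connected after deleting two edges. For a middle long step from $W'$ to $W''$, the torso has a brick inside the region running from the preceding long step to the following one. Indeed, realize the edge on $N_F(W')$ outside $W'$ and the edge on $N_F(W'')$, if any, inside $W''$. Whenever one of these paths leaves the stated region, replace its excursion by a path in the region of the neighboring long step.

In the same way, the last torso minus the edge on $N_F(W)$ has a $2$-connected subdivision outside $W$ that meets $P$ twice. Hence $N_F(W)\subseteq V(K)$.

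Partition the middle long steps into \emph{groups} with the same hub. These are consecutive. Let $D_g$ be the weight of group $g$. Let $K_g$ be induced by the region running from the long step before the group to the long step after it, with the ends of $P\cap K_g$ as terminals. Groups whose indices differ by at least four have disjoint graphs $K_g$, since both the entry and the hub change between them. Keep every fourth group so that $\sum D_g\ge\ell/4$.

Consider a step of weight $d$ in a group with hub $v$. Among the vertices at distance less than $d$ from the entry in $H$, all except the entry and the at most two neighbors of the nearer lobe have all their neighbors in $Z$. So $Q$ has a subpath $Q'$ of length $d/10$ such that every vertex within distance $d/10$ of $Q'$ in $H$ has this property. For $p\in Q'$, put
\[
\delta(p)=\min\{d/10,\ \operatorname{dist}_{F[Z]}(p,v)\}.
\]
Let $\delta_g$ be the maximum of $\delta(p)$ over the group. Then $K_g$ contains a brick of radius $\delta_g-2$ that meets $P$ at least twice. By Lemma~\ref{lem:brick},
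\begin{equation}\label{eq:fine}
\Delta(K_g)\text{ contains $\Omega(\delta_g)$ numbers in an interval of length $O(\delta_g)$.}
\end{equation}
For bounded $\delta_g$ this is trivial.

We claim that $\Delta(K_g)$ contains a set $J_g$ whose consecutive gaps $\gamma$ satisfy
\begin{equation}\label{eq:coarse}
\sum_\gamma\min\{\gamma,\delta_g\}=\Omega(D_g),
\end{equation}
and that the diameters of these sets sum to $O(\ell)$. If $D_g\le C\delta_g$, then $\delta_g\ge d_0/C$ is large, and we use~\eqref{eq:fine}.

Suppose $D_g>C\delta_g$. In a step with $d\le10\delta_g$, take one path from $v$ to $Q$ in its region; here $d<\ell$, so $|Q|=d$. In any other step, take paths of length at most $\delta_g$ in $F[Z]$ from $v$ to vertices of $Q'$ spaced $5\delta_g$ apart, and stop each when it first meets $Q$. These share only $v$, because $Q$ is a geodesic of $H$. Every vertex of every $Q'$ is now within $O(\delta_g)$ along $P$ of the end of one of these paths. So we can select $\Omega(D_g/\delta_g)\ge4$ of them whose ends are $\delta_g$ apart on $P$.

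Consider a selected path other than the first and last, ending at position $j$ of $P$. We can leave $P$ along the first path and return along this one, or leave along this one and return along the last. The lengths differ by $2j$ plus a number independent of $j$. This proves the claim.

Let $\delta$ be the largest $\delta_g$ among the groups kept. They lie in series, so $\Delta(K)\supseteq\sum J_g$. This sum contains a set whose gaps are those of all the $J_g$ in succession. By~\eqref{eq:coarse}, it has $\Omega(\ell/\delta)$ elements that are $\delta$ apart. Together with~\eqref{eq:fine}, this gives (iii).
\end{proof}

The following version keeps two given vertices connected.

\begin{lemma}\label{lem:search}
Let $F$ be a connected induced subgraph of $G-X$ containing a ball $B(w,r)$ of inner vertices, with $r$ large, and let $a,b\in V(F)$. Then one of the following holds.
\begin{enumerate}
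\item For each of at least $15$ vertices outside $F$, there is a path through $F$ from $w$ to that vertex which is $\Omega(r)$-straight at the center of a ball of radius $\Omega(r)$. This ball lies in $B(w,r/2)$ and is solid in a subgraph of $F$.
\item $F$ contains an $(a,b)$-path $R$ and an $r$-tree with moves in $B(w,r/2)$. The tree and its leaves meet $R$ at most in the root, and each leaf has at most three neighbors in $F$.
\item $F$ contains an $(a,b)$-path $R$, a path $T$ from $R$ to a vertex $u_0$, and a link $K$ from $u_0$ to some $u\in B(w,r/2)$. The link is an $r$-adjuster and meets $R\cup T$ only in $u_0$. There is a connected set $W$ in $F-V(R\cup T\cup K)$ whose neighbors in $F$ are $u$ and at most two other vertices of $R\cup T\cup K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=r/100$, and start with a component of $F-w$ and entry $w$. Whenever Lemma~\ref{lem:step}(i) occurs below, we join $w$ to the current entry outside the current lobe and get (i).

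Two forks give three disjoint lobes. One of them, $W'$, misses $a$ and $b$. Take $R$ in $F-W'$. Move on until we reach a position $(W_0,u_0)$ with $u_0\in W'$, and take a path $T$ from $R$ to $u_0$ in $F-W_0$.

Suppose its hub $v$ lies in $R\cup T$. If $v\in B(u_0,11\ell)$, make $v$ the entry and shorten $T$ to end at $v$, taking $T$ trivial if $v\in R$. Otherwise continue in $F[W_0\cup\{u_0\}]$, where there is no hub. In every case, Lemma~\ref{lem:chain} now gives the result.
\end{proof}

\subsection{Adjusters at decreasing scales}

A \emph{frame} is a subgraph $A$ containing $X$ in which every other vertex has a $2$-fan to $X$. An $\ell$-tree is \emph{anchored} if some frame misses the tree and its leaves and contains two neighbors of each leaf.

\begin{proposition}\label{prop:scales}
There is an absolute constant $\theta\in(0,1)$ with the following property. Suppose an $X$-path is $\sigma_0$-straight at the center of a ball of inner vertices of radius $\sigma_0$. Put $\sigma_i=\theta^i\sigma_0$. Then for some $n\ge0$:
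\begin{enumerate}
\item an $X$-path carries a $\sigma_i$-adjuster for each $i$ in a subset of $\{1,\dots,n\}$ that omits no two consecutive indices;
\item $\sigma_n=O(1)$, or there is an anchored $\sigma_n$-tree.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{state} consists of a frame $A$ and an $(x,y)$-path $E\subseteq A$ whose interior $E^\circ$ misses $X$ and has degree two in $A$. It has \emph{center} $z$ and \emph{radius} $\sigma$ if $E$ is $\sigma$-straight at $z$, and $B(z,\sigma)$ consists of inner vertices and meets $A$ only in $E^\circ$. Let $Y$ be the component of $G-(V(A)\setminus E^\circ)$ containing $z$. The neighbors of $Y$ are the \emph{ports}.

A \emph{route} for a port $p$ is a pair of disjoint paths in $A$ from $\{z,p\}$ to $X$. A state has \emph{level $n$} if every port has a route carrying adjusters in $A-E^\circ$ as in (i). For $n\ge1$, we also require these adjusters to include index $n$, except at up to three \emph{exceptional} ports, none of which is $x$ or $y$.

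The given path yields a state of level $0$. At level $n$, the route of $y$ together with $E$ gives (i). So consider a state of level $n$ and large radius $\sigma=\sigma_n$. It suffices to find an anchored $\sigma$-tree, or a state of level $n+1$ and radius $\Omega(\sigma)$. Suppose neither exists. We will shrink $\sigma$ by a constant factor a bounded number of times, keeping its name. Two operations preserve the level.

\emph{Replacement.} Replace $E$ by a link $H$ from $x$ to $y$ through $Y$, and choose the new path and center in $H$. For a new port $p\in H$, join the center and $p$ to $\{x,y\}$ in $H$, and use the old route of $y$. Any other new port is an old port. For it, join the center to whichever of $x,y$ its old route requires, avoiding the other.

\emph{Adding an ear.} Add a path through $Y-E$ from $s\in E^\circ$ to another vertex $s'$, which is in $E^\circ$ or is a nonexceptional port. Take it as the new path. For a port $p\ne s$, lead the center to $s$ and continue along $E$ as in a replacement. For $p=s$, lead the center to $s'$ and treat the pair $s,s'$ in the same way.

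\begin{claim}\label{cl:clean}
Suppose we have $T,K,W$ as in Lemma~\ref{lem:search}(iii), obtained from a ball of radius $\Omega(\sigma)$ in $B(z,\sigma)$. Suppose that, after a replacement of $E$ by a path, $T$ starts at $s\in E^\circ$ and $T\cup K\cup W$ meets the frame only in $s$. Then $W$ has a neighbor outside $F$ and outside the frame.
\end{claim}

\begin{proof}
Otherwise choose a neighbor $s'\ne s$ of $W$ outside $F$ that is not exceptional. Let $E'$ be a shortest $(u,s')$-path through $W$. It is $\Omega(\sigma)$-straight at a vertex whose ball lies in $W\cap B(z,\sigma)$. Add $T\cup K\cup E'$ to the frame, with new path $E'$.

Declare $s$ and the vertices of $N_F(W)\setminus\{u\}$ exceptional. Lead such a port to $s$ and the center to $s'$; this route includes index $n$. For the port $u$, do the same, passing through $K$. For every other port, lead the center through $K$ to $s$. Hence the new state has level $n+1$, a contradiction.
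\end{proof}

\begin{claim}\label{cl:solid}
We may assume that no two vertices of $Y$ separate two other vertices of $B(z,\sigma)$ in $Y$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:search} to $F=Y$ at $z$, with $a,b$ the ends of $E^\circ$. In outcomes (ii) and (iii), replace $E^\circ$ by $R$. Then (ii) gives an anchored subtree, and (iii) contradicts Claim~\ref{cl:clean}. So (i) holds, and we choose its path to end at a nonexceptional port.

If $E$ meets the central half of the solid ball, move the center there. Otherwise consider the subpath through the center of that ball between two consecutive visits to $A$. If both its ends lie in $E^\circ$, use it in a replacement of $E$ by a path. In both cases $Y$ is unchanged and we are done.

In the remaining case, add this subpath as an ear, starting at $s\in E^\circ$. Repeat the argument in the new state, choosing a port other than $s$. If the remaining case occurs again, follow the first ear from $s$ to the second, and then follow the second. Use this path in place of the first ear. This leaves the second component $Y$ unchanged and passes straight through its solid ball.
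\end{proof}

From now on, $Y,x,y$ refer to the state of Claim~\ref{cl:solid}. We make only replacements. We write $H$ for the link currently joining $x$ and $y$, and keep each new ball inside the previous one.

\begin{claim}\label{cl:side}
Choose either end of the current path $E$. One of the following is possible.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Replace $E$ by a path carrying a $\sigma$-adjuster, which is a link, between the chosen end and a new center of radius $\Omega(\sigma)$.
\item Find a brick of radius $\Omega(\sigma)$ in $Y-H$ and three disjoint paths in $Y$ from it to $H$, all missing a ball of radius $\Omega(\sigma)$ about a new center on $E$. One of the paths ends on $E$ between this center and the chosen end.
\end{enumerate}
\end{claim}

\begin{proof}
In $E\cap B(z,\sigma/2)$, take a subpath $I$ of length $\sigma/4$, centered at distance $\sigma/4$ from $z$ towards the chosen end. On the other side of $z$, take $26$ evenly spaced subpaths of length $\sigma/100$. Their neighborhoods of radius $\rho=\sigma/10^4$ are disjoint connected sets, called \emph{tubes}. Let $B_0$ be the ball of radius $\sigma/10$ about the midpoint of $I$, and let $\eta>0$ be a sufficiently small absolute constant.

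For a tube $B$, we define $F$ in one of two ways.
\begin{itemize}
\item If some ball of radius $\eta\sigma$ in $B_0$ misses $E$, start with that ball. Let $F$ be the component of $G-V(A)-B$ containing it, and let $a=b$ be a vertex of $F$ adjacent to $I$.
\item Otherwise start with $B_0$. Let $F$ be the component of $G-(V(A)\setminus V(I))-B$ containing $I$, and let $a,b$ be the ends of $I$.
\end{itemize}

We first show that, for some tube and some smaller ball of comparable radius, Lemma~\ref{lem:search} gives (i) or (iii). In outcome (ii), call a leaf \emph{bad} if it has at most one neighbor in $A-V(F)$. There are at least $21$ bad leaves. Otherwise a subtree at depth six has none and is anchored, after replacing $I$ by $R$ in the second definition of $F$.

A bad leaf is adjacent to $B$ and has at most four neighbors outside $B$. Any other tube that meets the leaf contains one of these four, since tubes are connected and meet $E-I$.

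Suppose (ii) occurs in six successive rounds. In round $i$ we use a tube $B_i$, select a bad leaf $W_i$, and shrink the current ball by a constant factor so that it lies in $W_i$. Choose $B_i$ to miss $W_j\cup N(W_j)$ for all $j<i$; this excludes at most $25$ tubes. Every bad leaf of round $i$ meets $W_j$ but is not contained in it, because it is adjacent to $B_i$. So it contains a neighbor of $W_j$. Hence all but at most $20$ bad leaves meet each of $B_1,\dots,B_{i-1}$. For $i=6$, one of them meets five other tubes, a contradiction.

Suppose we obtain (iii). By Claim~\ref{cl:clean}, $W$ is adjacent to $B$. Go from the chosen end through $I$ or $R$, then through $T$ and $K$, along a shortest path through $W$ to $B$, and within $B$ back to $E$. With a new center in $W$, this gives (a).

Suppose we obtain (i), and hence a brick in $F$. Under the second definition of $F$, the choice of $\eta$ ensures that the brick meets $I$ twice. Use its first and last vertices on $I$ as terminals, and put the new center in the tube. Lemma~\ref{lem:brick} gives (a).

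Under the first definition, the brick misses $A$. By Claim~\ref{cl:solid}, there are three disjoint paths in $Y$ from the brick to $H$. Minimize their total length. Choose $z'$ on the subpath defining $B$, at distance more than $3\rho$ from their ends in $H$. They miss $B(z',\rho)$, since otherwise the one nearest to $z'$ could be shortened along a geodesic towards $z'$. An exchange along a path through $F$ makes one of them end in $I$. This gives (b).
\end{proof}

Apply Claim~\ref{cl:side} once. In case (b), two of the paths end on the same side of the center, so the brick can replace the subpath between their ends. By symmetry, we may now assume that $H$ is a path carrying a $\sigma$-adjuster $K_1$ between $x$ and the center.

Apply Claim~\ref{cl:side} again, choosing the end towards $y$. Suppose we get (a), or (b) with two paths ending on the $y$-side. Then we have an adjuster in series on each side of the center. In the route for any port, the center and the port can be led away so that one of these adjusters is carried. This gives level $n+1$.

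Otherwise we have a brick $K_2$ with paths ending at $f$ on the $y$-side and at $g_1,g_2$ on the $x$-side. Add them all to $H$. Take the new $E$ to be the straight subpath at the center, and let $H'$ be the link from $x$ to the nearer end $x'$ of $E$. After relabeling, $H'$ contains disjoint paths $P_1$ from $g_1$ to $x$ and $P_2$ from $g_2$ to $x'$. Thus the center reaches $x$ through $K_1$, and it reaches $y$ through $P_2$, $K_2$ and $f$. This serves all ports outside $H$.

A port of $H$ outside $H'$ can be led to $y$ while the center passes through $K_1$. For a port $p\in H'$, take a path in $H'$ from $p$ to $P_1\cup P_2$. If it ends on $P_1$, lead $p$ to $x$, and lead the center through $P_2$ and $K_2$ to $y$. If it ends on $P_2$, lead $p$ through $g_2$, $K_2$ and $P_1$ to $x$, and lead the center directly to $y$. Every route carries a new adjuster, so we have reached level $n+1$, a contradiction.
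\end{proof}

\section{From adjusters to residues}\label{sec:legs}

\begin{definition}
Let $X\subseteq V(G)$ with $|X|>b$. A connected induced subgraph $Y$ of $G-X$ is a \emph{$b$-leg} if every vertex of $X$ has a neighbor in $Y$ and there are $p_1,\dots,p_q\in V(Y)$ with the following properties. Here $1\le a\le q$, the set $D\subseteq X$ has size at most $b$, and $G_D=G[V(Y)\cup(X\setminus D)]$.
\begin{enumerate}[label=\textnormal{(L\arabic*)},leftmargin=12mm]
\item For each $x\in X$ there is an integer $\lambda$ such that, whenever $x'\in X\setminus\{x\}$ is joined to $p_j$ by a path through $Y$ of length at most $a$, some $(x,x')$-path through $Y$ has length $\lambda+j+O(a)$.
\item If $a$ is large and some $p_j$ has distance at least $a$ from $X\setminus D$ in $G_D$, then $G_D$ and $X\setminus D$ satisfy the hypothesis of Proposition~\ref{prop:scales} with $\sigma_0=\Omega(a)$.
\item $G_D$ contains an edge $pp'$ of $Y$ and disjoint $2$-fans from $p$ and $p'$ to $X\setminus D$.
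\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:legs}
There is an absolute constant $b$ such that, if $G$ has sufficiently many disjoint $b$-legs in terms of $q$ and $|X|$, then $G$ has cycles of all even lengths modulo $q$.
\end{proposition}

\begin{proof}
We choose absolute constants $m$ and then $b$, both large. No implicit constant below depends on them. Call the vertices of $X$ \emph{apices}. Every construction uses legs not used before. In particular, any two apices can be joined through a new leg.

We may assume that the length of a shortest path through the leg from $p_j$ to $x\in X$, capped at $q$, is the same in all legs. Let $a<q$ be least such that every $p_j$ has $b/2$ apices within this distance $a$; put $a=q$ if there is no such number. Then for some $p_j$, the set $D_0$ of apices at distance less than $a$ has size less than $b/2$.

By Lemma~\ref{lem:switch}(ii), it suffices to build two internally disjoint flexible graphs between the same two apices. Each will consist of $m$ \emph{blocks} and $m$ switches in series. A block consists of five two-terminal graphs in series: two \emph{spreaders}, one \emph{tree part}, and two \emph{adjuster parts}. First reserve distinct apices for all the terminals. Build the switches by (L3), reserving their apices as well.

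\smallskip\noindent\textbf{Tree parts and adjuster parts.}
If $a$ is bounded, these parts are arbitrary paths. Otherwise fix $\sigma_0=\varepsilon_0a$, with $\varepsilon_0>0$ a small absolute constant. For each block, apply Proposition~\ref{prop:scales} in three legs, by (L2). Each time, let $D$ consist of $D_0$ and the apices reserved so far, and afterwards reserve the ends of the resulting path. Let $n$ be the least of the three values obtained. The tree part uses the anchored tree from that application, or is an arbitrary path if $\sigma_n=O(1)$. The adjuster parts use the paths from the other two applications, joined to their terminals through new legs.

We next associate two apices with each leaf of an anchored tree. Add to its frame two adjacent vertices, each adjacent to all of $X\setminus D$. The result is $2$-connected. So it has an $st$-numbering~\cite{LEC}: an ordering with the new vertices first and last, in which every other vertex has an earlier and a later neighbor. For each leaf $W$, choose neighbors $z^-(W)<z^+(W)$ in the frame. Follow a decreasing path from $z^-(W)$ and an increasing path from $z^+(W)$, each until it first meets an apex. These are the apices of $W$.

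Immediately after the $i$th of the $6m$ applications, also reserve for its tree every apex that belongs to at least a fraction $\eta_i$ of its leaves. There are at most $2/\eta_i$ of them. Put $M=6m$. Choose $\eta_{M},\dots,\eta_1\le M^{-30}$ in this order, so small that the apices reserved after the $i$th application affect at most a quarter of the leaves of the $i$th tree. We take $b$ so large that at most $b/4$ apices are reserved in total.

Assign each unreserved apex independently and uniformly to one of the $M$ spreaders and tree parts. A leaf \emph{survives} if both its apices are reserved for its tree or assigned to its tree part. Consider a tree with $2^t$ leaves. If $2^t\le M^{30}$, all of them survive. Otherwise the surviving fraction has mean at least $3/(4M^2)$ and variance at most $2M^{-30}$. By Chebyshev's inequality, with probability at least $2/3$ every tree has at least $2^{0.9t}$ surviving leaves.

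\smallskip\noindent\textbf{Spreaders.}
We need the lengths of each spreader to include $\Omega(q/a)$ residues at pairwise distance at least $a$ in $\Z_q$. If $a=\Omega(q)$, one path suffices. Otherwise consider the multiples $j\le q/2$ of $Ca$, where $C$ is a large absolute constant. Each $p_j$ has $b/4$ unreserved apices within distance $a$. As $b\gg M$, Markov's inequality shows that with probability at least $2/3$ every spreader receives such an apex for half of these $j$. Join its two terminals to that apex in two legs, using (L1). The lengths are $2j+O(a)$ plus a fixed number, as required.

Fix an assignment for which both events hold. All the parts are now internally disjoint. We show that the set $S\subseteq\Z_q$ of lengths of a block has size $\Omega(q)$.

\begin{claim}\label{cl:cluster}
Let $B$ be the separated set of residues of the first spreader, and let $L$ be the set of residues of the tree part. Some arc of length $a$ in $\Z_q$ contains $\Omega(\sigma_n)$ elements of $B+L$.
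\end{claim}

\begin{proof}
We may assume that the depth $t=\Omega(\sigma_n)$ is large. For each surviving leaf $W$, fix a path from the root through $W$ to $z^-(W)$, along its decreasing path, and through a connecting leg to the first terminal. Let $e^-(W)$ be its length. Define $e^+(W)$ similarly, using $z^+(W)$, another leg, and the second terminal.

Order these leaves by $z^-$, breaking ties arbitrarily. If $W$ precedes $W'$, then $z^-(W)<z^+(W')$, so the two monotone paths are disjoint. Hence
\begin{equation}\label{eq:turn}
e^-(W)+e^+(W')-2h(W,W')\in L,
\end{equation}
where $h(W,W')$ is the distance in the tree from the root to the branch vertex separating $W$ and $W'$.

Suppose every arc of length $a$ contains fewer than $t/12$ elements of $B+L$. Then $|B+L|=O(t|B|)$. Apply~\eqref{eq:turn} with $W$ the first leaf and with the most frequent branch vertex. By the pigeonhole principle, there are a residue $\nu$ and a set $\mathcal W$ of $\Omega(2^{0.9t}/t^2)$ surviving leaves with $\nu-e^+(W')\in B$ for all $W'\in\mathcal W$.

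For $W\in\mathcal W$, record the rounds in which the path to $W$ turns away from the last member of $\mathcal W$ below the current fork. This record determines $W$. There are at most $2^{0.82t}$ records of size at most $t/4$, so some $W$ has a larger one. Each recorded round gives a later $W'\in\mathcal W$, and hence an element $\nu+e^-(W)-2h(W,W')$ of $B+L$. The values $h(W,W')$ are distinct, and a third of them lie in an interval of length $O(\sigma_n)$. As $\varepsilon_0$ is small, this is a contradiction.
\end{proof}

Write $\mathsf H$ for Shannon entropy. Call a random variable $Z$ in $\Z_q$ \emph{spread} if every arc of length $2a$ has probability $O(a/q)$. Adding an independent variable preserves this bound. Define the \emph{deficit} $\operatorname{def}(Z)=\log q-\mathsf H(Z)$.

Add a uniform element of the cluster in Claim~\ref{cl:cluster} to an independent uniform element of the separated set of the second spreader. The sum is spread, and has deficit at most $\log(a/\sigma_n)+O(1)=O(n+1)$.

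\begin{claim}\label{cl:entropy}
Let $Z$ be spread, and let $L'$ be a set of integers such that $L'-L'$ contains a nonempty set $J$ in an interval of length less than $a$. There is a variable $\xi$ with values in $L'$, independent of $Z$, such that
\[
\operatorname{def}(Z+\xi)\le\tfrac12\operatorname{def}(Z)+\tfrac12\log(a/|J|)+O(1).
\]
\end{claim}

\begin{proof}
Let $j$ be uniform in $J$ and independent of $Z$. Write $j=\xi'_j-\xi_j$ with $\xi_j,\xi'_j\in L'$, and put $U=Z+\xi_j$ and $V=Z+\xi'_j$. Partition $\Z_q$ into arcs of lengths between $a$ and $2a$, and let $[V]$ be the arc containing $V$. Since $V$ is spread, $\mathsf H([V])\ge\log(q/a)-O(1)$. Given $U$, there are only $O(1)$ possible values of $[V]$, and $V$ determines $j$. Therefore
\begin{align*}
\mathsf H(V)&\ge\mathsf H([V])+\mathsf H(V\mid U,[V])\\
&\ge\log(q/a)+\mathsf H(j\mid U)-O(1)\\
&=\log(q/a)+\log|J|+\mathsf H(Z)-\mathsf H(U)-O(1).
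\end{align*}
Whichever of $U,V$ has the larger entropy proves the claim.
\end{proof}

For $1\le i\le n/2$, each adjuster part carries an adjuster of index $2i-1$ or $2i$. By Lemma~\ref{lem:two}, these two adjusters allow us to apply Claim~\ref{cl:entropy} with $|J|=\Omega(\theta^{2i}a)$. This halves the deficit and adds $O(i)$. Doing so for $i=\lfloor n/2\rfloor,\dots,1$ leaves a deficit of at most
\[
O(n+1)\,2^{-\lfloor n/2\rfloor}+\sum_{i\ge1}O(i)\,2^{-i}=O(1).
\]
A translate of the final variable takes its values in $S$. So $|S|\ge\varepsilon q$, where $\varepsilon>0$ does not depend on $m$ or $b$.

Take $m\ge2/\varepsilon$. By Kneser's theorem, the sum of the length sets of $m$ blocks has a stabilizer $\Gamma$ with $q\ge m\varepsilon q-m|\Gamma|$. Its index is thus at most $2/\varepsilon\le m$. By Lemma~\ref{lem:switch}(i), the blocks and switches together are flexible.
\end{proof}

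\section{Proofs of the main results}\label{sec:proofs}

Take $b$ from Proposition~\ref{prop:legs}, and put $c=b+1020$.

We will construct legs in the following form. A leg is a union of many consecutive connected \emph{slices}, each adjacent to every vertex of $X$. Let $P$ be a shortest path in the leg from its first slice to its last. Let $p_1,\dots,p_q$ be consecutive vertices of $P$ starting in the middle slice, so that they are far from both end slices. Then (L1) holds. Indeed, go from $x$ through the first slice and along $P$ until meeting the given path from $p_j$ to $x'$, and then follow that path. Since $P$ is a geodesic, this happens within $a$ steps of $p_j$.

Moreover, $P$ extends through the end slices to any two apices. So (L2) holds whenever $p_j$ is the center of a ball of inner vertices of radius $\Omega(a)$.

\subsection{The case of large treewidth}

The use of zero walls and handles here follows~\cite{T88,GHKKO,TY,Ulmer}.

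\begin{lemma}\label{lem:wall}
Every $c$-connected graph whose treewidth is sufficiently large in terms of $q$ has cycles of all even lengths modulo $q$.
\end{lemma}

\begin{proof}
Start with a zero wall from Theorem~\ref{thm:zero}. We maintain a zero wall and large families of disjoint handles, where all handles of the $i$th family have the same residue $g_i$. Let $\Gamma$ be generated by the $g_i$. While $2\notin\Gamma$, apply Theorem~\ref{thm:wollan} to the vertices of degree three of the wall. If it gives many paths, use Lemma~\ref{lem:handles} and the pigeonhole principle to add a family that enlarges $\Gamma$. This happens at most $q$ times. So we can fix the family sizes in advance, and then fix the orders of the walls to be as large as needed in terms of them.

Suppose we reach $2\in\Gamma$. Then every even residue is the total length of a set of at most $q$ handles from each family. Such a set lies on a cycle whose other edges are in the wall. To see this, repeatedly join two cyclically consecutive ends of different paths, and finally join the last two ends. The resulting pairing is noncrossing, so it is realized by disjoint paths in a sufficiently large wall. These paths have length divisible by $q$, so we are done.

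Otherwise there is a set $X$, of size bounded in terms of $q$, such that all paths of $G-X$ between vertices of degree three of the wall have lengths in $\Gamma$, where $2\notin\Gamma$. Take a large subwall missing $X$, in a component $F$ of $G-X$. Extend its central nails to a maximal set $Z$, no two vertices of which are separated in $F$ by two other vertices. Every component of $F-Z$ has at most two neighbors in $Z$, since the center of a $3$-fan could be added to $Z$. Call these components \emph{beads}. Fix a set $U$ of three of the central nails.

We claim that $Z\setminus U$ is independent. In any $3$-fan to $U$ in $F$, the sum of any two lengths lies in $\Gamma$, and hence so does twice each length. Suppose $zz'$ is an edge in $Z\setminus U$. By an exchange, there is a $3$-fan $P_1,P_2,P_3$ from $z$ to $U$ in which $P_1$ starts with $zz'$. By another exchange, $F-z$ has a $2$-fan $Q_1,Q_2$ from $z'$ to $(U\cup P_2\cup P_3)-z$ in which $Q_1$ ends where $P_1$ does. Then $Q_1$ belongs to a $3$-fan from $z'$ to $U$, and $zz'Q_1$ belongs to one from $z$. Thus $2\in\Gamma$, a contradiction.

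Take a long central row of the subwall away from $U$, and call its vertices in $Z$ \emph{joints}. Consecutive joints are joined through a bead. At each nail, the third edge of the wall leads into a further bead. The joints and all these beads induce a chain, with pendant beads at the nails. By Ramsey's theorem, a long part of it divides into slices, each containing several nails, that have the same neighborhood in $X$. Replace $X$ by this neighborhood.

Every vertex of these beads has a $(c-2)$-fan to $X$ through its bead. The three beads at a nail therefore give (L3). For (L2), we may assume that some joint $u$ is within distance $a/4$ of $p_j$. Go from an apex along $P$ to $u$, and then along a shortest path through the next bead to another apex outside $D$. This path is $\Omega(a)$-straight at a vertex far from $X\setminus D$ and from both neighbors of the bead. So we have many disjoint $b$-legs, and Proposition~\ref{prop:legs} applies.
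\end{proof}

\subsection{The case of bounded treewidth}

\begin{lemma}\label{lem:linear}
For all $w$ and $n$, a graph $G$ of treewidth at most $w$ with a sufficiently long path has a set $X$ of at most $w+1$ vertices, connected induced subgraphs $Y_1,\dots,Y_n$ of $G-X$, and disjoint sets $S_0,\dots,S_n$ of a common size $p$, where $1\le p\le w+1$, such that:
\begin{enumerate}
\item $Y_i$ contains $p$ disjoint $(S_{i-1},S_i)$-paths and is adjacent to every vertex of $X$;
\item $V(Y_i)\cap V(Y_{i+1})=S_i$, and nonconsecutive $Y_i$ are disjoint;
\item every edge at a vertex of $\bigcup Y_i$ outside $S_0\cup S_n$ lies in some $Y_i$ or ends in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a tree-decomposition, mark one node for each vertex of the long path $P$, with that vertex in its bag. Deleting a bag leaves at most $w+2$ subpaths of $P$. So the subtree spanned by the marked nodes has bounded degree, and it contains a path with many marked or branching nodes. Its edges give many nested separations of order at most $w+1$.

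By the sunflower lemma, pass to a subsequence whose separators pairwise intersect in one set $X$. Thin it so that $P$ has a vertex strictly between any two consecutive separators. Some component $G_0$ of $G-X$ then has many nested, disjoint separators between two fixed vertices.

Suppose these have size at most $p$, and divide them into long runs. If no run has $p$ disjoint paths from its first separator to its last, Menger's theorem gives many nested, disjoint separators of size at most $p-1$. Repeating this, we obtain a long run of separators of size $p$ joined by $p$ disjoint paths.

For each pair of these separators, consider the part of $G_0$ between them. Record how its components partition the $p$ paths, and the neighborhood in $X$ of each component. By Ramsey's theorem, this record is constant on a long subsequence. Take the components belonging to one class of the partition, and replace $X$ by their neighborhood.
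\end{proof}

\begin{lemma}\label{lem:bounded}
For all $w$ and $q$, every $c$-connected graph of treewidth at most $w$ with a sufficiently long path has cycles of all even lengths modulo $q$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:linear} with $n$ large in terms of $w$ and $q$, and regard the $Y_i$ as slices.

\smallskip\noindent\textbf{Case 1.} $|X|\ge b+20$.

Let $Y$ be a union of consecutive slices, and let $v\in Y$ be more than $2c$ slices from both ends. Deleting fewer than $b+20$ other vertices leaves an intact slice on each side of $v$. By $c$-connectivity, $v$ still reaches $X$ or one of these slices through $Y$, and hence reaches $X$. So $v$ has a $(b+20)$-fan to $X$ through $Y$. This gives (L2), and Menger's theorem gives (L3) at any central edge. Proposition~\ref{prop:legs} applies.

\smallskip\noindent\textbf{Case 2.} $|X|<b+20$.

Now $G-X$ is $1000$-connected, so $p\ge2$. Let $P$ and $P'$ be two of the disjoint paths running through all the slices. A long run of slices has average degree at least $400$, so it contains a $100$-connected subgraph $H$. Extend the run by five slices on each side. Deleting two vertices leaves an intact slice on each side of $H$. Hence the extended run contains three disjoint paths from $H$ to $P\cup P'$.

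We may assume that two of them end on $P$. Among their ends on $P$ and the vertices of $P\cap H$, take the first and the last. These lead disjointly to two vertices $x,y$ of $H$. As $H$ remains $5$-linked after deleting five vertices, it contains a switch with terminals $x,y$, together with a disjoint path between the first and last vertices of $P'\cap H$, if there are any. Thus, within the extended run, we can reroute $P$ and $P'$ so that one carries a switch.

Do this in $2q$ disjoint runs. Join $P$ to $P'$ within a slice before all of them, a slice after the $q$th, and a slice after all of them. The two ends of the middle connection are now joined by that connection and by two graphs with $q$ switches each. Lemma~\ref{lem:switch} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=2k$. Choose $w$ so that Lemma~\ref{lem:wall} applies when the treewidth exceeds $w$, and choose $N$ by Lemma~\ref{lem:bounded}.
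\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
If the degree is at least $k+1$, use~\cite{GHLM}. Otherwise the maximum degree is at most $k$, so sufficiently large order forces a path of length $N$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CKMP} H. Chu, M. Kashima, S. Maezawa, and B. Park, Minimum degree thresholds for even cycle residues, arXiv preprint, November 2026.
\bibitem{DKMMZ} F. Di Braccio, K. Katsamaktsis, J. Ma, A. Malekshahian, and Z. Zhao, Leaf-to-leaf paths and cycles in degree-critical graphs, arXiv:2504.11656.
\bibitem{Diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.
\bibitem{GHLM} J. Gao, Q. Huo, C.-H. Liu, and J. Ma, A unified proof of conjectures on cycle lengths in graphs, \emph{Int. Math. Res. Not.} (2022); arXiv:1904.08126.
\bibitem{GHKKO} J. P. Gollin, K. Hendrey, K. Kawarabayashi, O. Kwon, and S. Oum, A unified half-integral Erd\H{o}s--P\'osa theorem for cycles in graphs labelled by multiple abelian groups, \emph{J. London Math. Soc.} (2024); arXiv:2102.01986.
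\bibitem{Kneser} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.} 58 (1953), 459--484.
\bibitem{LEC} A. Lempel, S. Even, and I. Cederbaum, An algorithm for planarity testing of graphs, in \emph{Theory of Graphs (Rome, 1966)}, 215--232.
\bibitem{LMZ} Y. Luo, J. Ma, and Z. Zhao, Dean's conjecture and cycles modulo $k$, arXiv:2601.13552.
\bibitem{LyM} K. S. Lyngsie and M. Merker, Cycle lengths modulo $k$ in large 3-connected cubic graphs, \emph{Adv. Comb.} (2021), Paper No. 3.
\bibitem{NPS} L. Narins, A. Pokrovskiy, and T. Szab\'o, Graphs without proper subgraphs of minimum degree 3 and short cycles, \emph{Combinatorica} 37 (2017), 495--519.
\bibitem{TW} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.
\bibitem{TY} R. Thomas and Y. Yoo, Packing cycles in undirected group-labelled graphs, arXiv:2009.11266.
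\bibitem{T83} C. Thomassen, Girth in graphs, \emph{J. Combin. Theory Ser. B} 35 (1983), 129--141.
\bibitem{T88} C. Thomassen, On the presence of disjoint subgraphs of a specified type, \emph{J. Graph Theory} 12 (1988), 101--111.
\bibitem{Ulmer} A. Ulmer, Zero $A$-paths and the Erd\H{o}s--P\'osa property, arXiv:2010.00663.
\bibitem{Wollan} P. Wollan, Packing non-zero $A$-paths in an undirected model of group labeled graphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 141--150.
\end{thebibliography}
\end{document}
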